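# Exact Thresholds of Reentrance and Cascades of Four and Seven Phase Transitions in a Coupled Spin-Electron Model on Doubly Decorated Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized Ising spins coupled to electrons hopping within decorating dimers are studied at fixed electron density. For the honeycomb and square lattices and an arbitrary hopping term, we prove necessary and sufficient conditions on the further-neighbor coupling $J'$ for double reentrance of the ferromagnetic and the antiferromagnetic phase. The ferromagnetic thresholds are obtained in closed form. We also prove that the model can exceed the three consecutive critical points reported so far. At least four occur on the triangular and kagome lattices, and on the honeycomb lattice once the dimers are weakly biased. At least seven occur on high-dimensional hypercubic lattices and on a family of exactly solvable planar lattices.

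## 1. Introduction

A magnet is reentrant if heating drives it out of a phase and later back into it. Spin-electron models on doubly decorated lattices allow this effect to be studied exactly [1,2]. On the square lattice, a coupling $J'$ between the localized spins produces sequences with two or three critical points [2], and such sequences also appear in electric and magnetic fields [3]. Five transitions are known in a different model, an Ising square lattice with unequal decorations in two directions [4]. For the honeycomb lattice, Čenčariková and Strečka [5] evaluated the exact solution numerically for one hopping amplitude and several values of $J'$. They concluded that $J'>0$ favors reentrance of the ferromagnetic (F) phase and inhibits that of the antiferromagnetic (AF) phase, while $J'<0$ does the opposite. The present work has two aims. The first is to replace this qualitative rule by an exact criterion valid for every hopping amplitude. The second is to show that suitable lattice geometries produce longer sequences of F, AF and paramagnetic (P) phases than those found before.

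## 2. Model and method

Each nodal site carries a spin $\sigma=\pm1$, and each bond $k$ carries two sites available to electrons. The Hamiltonian is the sum of the bond terms

$$
\hat{\mathcal H}_k=-t\sum_{\nu=\uparrow,\downarrow}(\hat c^\dagger_{k1,\nu}\hat c_{k2,\nu}+\mathrm{h.c.})-J\sum_{l=1,2}\sigma_{kl}(\hat n_{kl,\uparrow}-\hat n_{kl,\downarrow})-J'\sigma_{k1}\sigma_{k2}. \tag{1}
$$

We take $t,J>0$ and $\beta=1/T$. As in Refs. [2,5], the chemical potential $\mu$ is adjusted to keep the mean number $\rho$ of electrons per dimer fixed. By particle-hole symmetry it suffices to take $0<\rho\le2$, so that $\alpha=\beta\mu\le0$. We write

$$
j=2J',\qquad a=J+t,\qquad b=|J-t|,\qquad D=\sqrt{J^2+t^2},
$$

$$
\Delta_1=a-D,\qquad \Delta_2=2D-a-b,\qquad j^*=\tfrac12(\Delta_2-\Delta_1).
$$

Here $b<D<a<2D$ and $\Delta_1,\Delta_2>0$.

Between parallel spins the one-electron levels are $\pm a$ and $\pm b$. Between antiparallel spins they are $\pm D$, each taken twice. Let $Z_+$ and $Z_-$ be the corresponding free-fermion grand partition functions, let $N_\pm=\partial_\alpha\ln Z_\pm$, and let $f(\varepsilon)=1/(1+e^{\beta\varepsilon-\alpha})$. Tracing out the electrons [2,6] gives an Ising model with dimensionless coupling $K$, where

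$$
2K=\beta j+L,\qquad L=\ln(Z_+/Z_-),\qquad \rho=wN_++(1-w)N_-. \tag{2}
$$

Here $w=w(K)$ is the probability that two neighboring Ising spins are parallel.

On all lattices considered below, the bonds are equivalent and $w(K)$ is continuous and nondecreasing. F order occurs exactly for $K>K_c$. On bipartite lattices $w(-K)=1-w(K)$, and AF order occurs exactly for $K<-K_c$. The triangular and kagome lattices have no AF order at $T>0$. We put

$$
p=w(K_c),\qquad \bar p=1-p,\qquad \kappa=e^{2K_c},\qquad \omega=p/\bar p,\qquad \Lambda=\kappa^2/\omega .
$$

The exact critical data, collected in Table 1 of Ref. [2], give:

| lattice | $\kappa^2$ | $2p-1$ | $\omega$ | $\Lambda$ |
|---|---|---|---|---|
| honeycomb | $7+4\sqrt3$ | $4/(3\sqrt3)$ | 7.688 | 1.812 |
| square | $3+2\sqrt2$ | $1/\sqrt2$ | $3+2\sqrt2$ | 1 |
| kagome | $3+2\sqrt3$ | $(1+2\sqrt3)/6$ | 6.813 | 0.949 |
| triangular | 3 | $2/3$ | 5 | 3/5 |

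Set $z=e^\alpha$, $u=\cosh\alpha$ and $s=u-z$. Let $A,B,C$ denote $\cosh\beta a$, $\cosh\beta b$, $\cosh\beta D$, respectively. Then

$$
e^L=XY,\qquad X=\frac{u+A}{u+C},\qquad Y=\frac{u+B}{u+C}, \tag{3}
$$

$$
2-\rho=s\left[\frac{w}{u+A}+\frac{w}{u+B}+\frac{2(1-w)}{u+C}\right]. \tag{4}
$$

Clearly $1<X<e^{\beta\Delta_1}$ and $Y<1$. With $\xi=1/(u+C)$,

$$
e^L=[1+(A-C)\xi]\,[1-(C-B)\xi] \tag{5}
$$

is concave in $\xi$. It equals 1 at $\xi=0$. At the other end, $u=1$, it equals $[(\cosh\beta J+\cosh\beta t)/(1+C)]^2\ge e^{-\beta\Delta_2}$. Hence

$$
-\beta\Delta_2\le L<\beta\Delta_1 . \tag{6}
$$

We now treat $w\in(0,1)$ as a free parameter and write $L_w(T,\rho)$ for the value of $L$ at the solution of Eq. (4). Freezing $w$ at its critical value is a standard step for annealed bond disorder [2,7].

**Lemma 1.** *Equations (2) have a unique solution, which is continuous in the parameters. The system is F if and only if $j>j_F$. On a bipartite lattice it is AF if and only if $j<j_{AF}$. Here*

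$$
j_F(T,\rho)=T(\ln\kappa-L_p),\qquad j_{AF}(T,\rho)=-T(\ln\kappa+L_{\bar p}). \tag{7}
$$

*Proof.* At fixed $w$ we have $\chi=\partial_\alpha[wN_++(1-w)N_-]>0$, so $\rho$ determines $\alpha$. Since $\partial_\alpha L=N_+-N_-$, it follows that $\partial_wL_w=-(N_+-N_-)^2/\chi\le0$. Thus $2K-L_{w(K)}$ is a continuous, strictly increasing function of $K$ that maps onto the real line. It must equal $\beta j$, and comparison with its values at $\pm K_c$ gives Eq. (7). ∎

Because $K$ is continuous in $T$, a P interval always separates F from AF. By Eq. (6), the system is P at high temperature.

**Lemma 2.** *Put $\bar w=1-w$, $\varphi=(\rho-w)/(2\bar w)$ and $r=(2-\rho)/w$. As $T\to0$, the following expansions hold up to $o(1)$.*

| density | $L_w$ | $\lim(-TL_w)$ |
|---|---|---|
| $0<\rho<w$ | $-\ln(1-\rho/w)$ | $0$ |
| $\rho=w$ | $\frac12\beta\Delta_1+\frac12\ln[w/(2\bar w)]$ | $-\Delta_1/2$ |
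| $w<\rho<2-w$ | $\beta\Delta_1+\ln[\varphi(1-\varphi)]$ | $-\Delta_1$ |
| $\rho=2-w$ | $\beta(a-\frac32D)+\frac12\ln[(w/\bar w)\cosh\beta b]$ | $j^*$ |
| $2-w<\rho\le2$, $b>0$ | $-\beta\Delta_2-\ln(1-r)$ | $\Delta_2$ |
| $2-w<\rho\le2$, $b=0$ | $-\beta\Delta_2+\ln[4/(1-r^2)]$ | $\Delta_2$ |

*The second and fourth rows are uniform for $t$ in compact subsets of $(0,\infty)$.*

*Proof.* The density equation is that of a Fermi gas with levels $-a,-D,-b,b,D,a$ and weights $w,2\bar w,w,w,2\bar w,w$. Each level contributes $-\ln(1-f)=\alpha-\beta\varepsilon-\ln f$ to its $\ln Z_\pm$.

In rows 1, 3, 5 and 6 one level is partly filled. Its occupation tends to $\rho/w$, $\varphi$, $1-r$ and $(1-r)/2$, respectively, where in row 6 the levels $\pm b$ have merged. This fixes $\alpha$. Lower levels become full and higher ones empty, and substitution gives the stated values. At $\rho=2$ one uses $\alpha=0$ directly.

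In rows 2 and 4, the number of holes below a gap equals the number of electrons above it. At least one of these numbers tends to zero, hence both do. The Fermi factors may therefore be replaced by exponentials, with relative error $o(1)$. This gives

$$
\rho=w:\qquad we^{-\beta a-\alpha}=2\bar w\,e^{\beta D+\alpha}[1+o(1)],\qquad L=\alpha+\beta a+o(1),
$$

$$
\rho=2-w:\qquad 2\bar w\,e^{-\beta D-\alpha}=2we^{\alpha}\cosh\beta b\,[1+o(1)],\qquad L=\beta(a-2D)-\alpha+o(1).
$$

Eliminating $\alpha$ gives the two rows. The errors depend only on $\beta\Delta_1$ and $\beta(D-b)$ being large, which proves the uniformity. ∎

The last column of the table gives $j_F(0,\rho)$ for $w=p$ and $j_{AF}(0,\rho)$ for $w=\bar p$. Both are step functions of $\rho$. On each step the limiting value lies exactly midway between the two adjacent plateaus. All the results below rest on this fact.

## 3. Results and discussion

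We say that an ordered phase shows *double reentrance* if the system is P at all sufficiently low temperatures and is in that ordered phase at some higher temperature. This is the phenomenon examined in Ref. [5]. Equations (3) and (4) are symmetric under $t\leftrightarrow J$, so all phase boundaries share this symmetry.

Our first result determines when double reentrance appears and disappears.

**Theorem 1.** *Consider the honeycomb or the square lattice, with arbitrary $t,J>0$.*

*(i) Leave aside the single value $j=\Delta_2$ when $t\neq J$. Double reentrance of the F phase occurs at some density if and only if*

$$
-\tfrac12\Delta_1<j<0\qquad\text{or}\qquad j^*<j<\Delta_2 .
$$

*(ii) Double reentrance of the AF phase occurs at some density if and only if $-\Delta_1<j<j^\sharp$, where*

$$
j^\sharp=\sup_{T>0}\max\{j_{AF}(T,\bar p),\ j_{AF}(T,1+p)\}.
$$

*One has $j^*\le j^\sharp<\Delta_2$. The first inequality is strict for $t\ne J$. It is an equality on the honeycomb lattice at $t=J$.*

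*(iii) For $j\ge2D-a$ there is exactly one transition, from F to P, at every density.*

Both lattices satisfy $\omega>4$, $1\le\Lambda<2$ and $2<\kappa<4$. These are the only lattice properties needed, except in the last assertion of (ii).

*Proof of (i).* Let $-\Delta_1/2<j<0$. Since $j_F(0,p)=-\Delta_1/2$, the system at $\rho=p$ is F at some $T>0$. By continuity it remains F at this $T$ when $\rho$ is lowered slightly. At the lowered density, however,

$$
j_{AF}(0,\rho)=-\Delta_1<j<0=j_F(0,\rho),
$$

so the system is P at low temperature. For $j^*<j<\Delta_2$ the same argument applies with $\rho$ slightly above $2-p$.

For the converse we prove two bounds that hold at every temperature:

$$
e^{2L_p}<\omega\,e^{\beta\Delta_1}\quad(\rho\le p),\qquad\qquad e^{2L_p}<\omega\,e^{-2\beta j^*}\quad(\rho\ge2-p). \tag{8}
$$

Let $\rho\le p$, and put $f_1=f(-a)$ and $f_2=f(-D)$. Since $f(D)>f(a)$,

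$$
e^{L}<X<\frac{1-f_2}{1-f_1}. \tag{9}
$$

If $f_1\le\frac12$, then $e^{2L}<4<\omega$. Suppose $f_1>\frac12$. The density constraint gives $pf_1+2\bar pf_2<p$, that is, $f_2/(1-f_1)<\omega/2$. Using $e^{\beta\Delta_1}=f_1(1-f_2)/[f_2(1-f_1)]$, we obtain

$$
e^{2L-\beta\Delta_1}<\frac{f_2(1-f_2)}{f_1(1-f_1)}<\frac{\omega}{2f_1}<\omega .
$$

Now let $\rho\ge2-p$. Dropping the first term in Eq. (4) gives $2sY\le\omega(z+B)$. With $c=\omega/(2Y)$ this reads $u\le cB+(1+c)z$. It forces $u\le(1+c)B$. Indeed, otherwise $u>1+c$, and $z\le1/u$ would give $(1+c)z<1\le B$, a contradiction. Since $e^{\beta(D-b)}<2C/B$ and $YC=B+u(1-Y)$, we find

$$
Y^2e^{\beta(D-b)}<2Y[1+(1+c)(1-Y)]=\omega-Y(\omega-4+2Y)<\omega .
$$

Together with $X<e^{\beta\Delta_1}$ and $2j^*=D-b-2\Delta_1$, this proves the second bound in Eq. (8).

Because $\kappa^2\ge\omega$, Eqs. (6) and (8) give, for every $T>0$,

$$
j_F>-\Delta_1/2\quad(\rho\le p),\qquad j_F>-\Delta_1\quad(\text{all }\rho),\qquad j_F>j^*\quad(\rho\ge2-p).
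$$

There are three density ranges.

- For $p\le\rho\le2-p$ we have $j_F(T,\rho)>j_F(0,\rho)$. F order at any temperature then implies F order at low temperature.
- For $\rho<p$, double reentrance requires $-\Delta_1/2<j\le0$. At $j=0$, Eq. (9) and $pf_1<\rho$ show that $L_p$ stays below its zero-temperature limit $-\ln(1-\rho/p)$. F order at any temperature again implies F order at low temperature, so $j=0$ is excluded in this range.
- For $\rho>2-p$, double reentrance requires $j^*<j\le\Delta_2$. At $t=J$ the endpoint $j=\Delta_2=2D-a$ is excluded by (iii). ∎

*Proof of (ii).* Equation (6) gives $j_{AF}\le\Delta_2-T\ln\kappa$. For $\rho\le\bar p$ and $w=\bar p$ we also have

$$
e^L>1/Z_-\ge1-N_-\ge1-1/\omega>1/\kappa,\qquad\text{so that}\qquad j_{AF}<0. \tag{10}
$$

As $T\to0$, the two functions that define $j^\sharp$ tend to $-\Delta_1/2$ and $j^*$, where $-\Delta_1/2<j^*<\Delta_2$. Together with the bound $\Delta_2-T\ln\kappa$, this gives $j^*\le j^\sharp<\Delta_2$.

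Let $-\Delta_1<j<j^\sharp$. The system is then AF at some $T$ for $\rho=\bar p$ or for $\rho=1+p$. Move $\rho$ slightly into the interval $(\bar p,1+p)$. The AF order at this $T$ survives, while now $j_{AF}(0,\rho)=-\Delta_1<j$. There is no F order at low temperature either. Near $1+p$ this follows from $j<\Delta_2$, and near $\bar p$ from $j<0$, which holds by Eq. (10). Thus double reentrance occurs.

Let $j\le-\Delta_1$. For $\bar p<\rho<1+p$, Lemma 2 gives

$$
j_{AF}=-\Delta_1-T\ln[\kappa\varphi(1-\varphi)]+o(T),
$$

which exceeds $-\Delta_1$ at low $T$ because $\kappa<4$. At all other densities $j_{AF}(0,\rho)>-\Delta_1$. The low-temperature phase is therefore always AF.

Let $j\ge j^\sharp$. At fixed $T$ and $w$, the variable $\xi$ increases with $\rho$. By the concavity of Eq. (5), the maximum of $j_{AF}$ over $\bar p\le\rho\le1+p$ is attained at an endpoint, so AF order never occurs in this interval. For $\rho<\bar p$, the system is AF at low $T$ if $j<0$ and is never AF if $j\ge0$. For $\rho>1+p$ the same alternative holds with $\Delta_2$ in place of $0$. Double reentrance is thus impossible.

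For $t\neq J$, Lemma 2 gives

$$
j_{AF}(T,1+p)=j^*+\tfrac12T\ln(2/\Lambda)+o(T), \tag{11}
$$

and $\Lambda<2$ implies $j^\sharp>j^*$.

It remains to treat $t=J$ on the honeycomb lattice, where $B=1$ and $j^*=\frac32D-a>0$. By Eq. (10), only $\rho=1+p$ matters. Suppose $j_{AF}\ge j^*$ at some $T$, that is, $e^L\le e^{-\beta j^*}/\kappa$. Then $Y<1/\kappa<0.27$, and Eq. (6) gives $\beta\Delta_2>\ln\kappa$.

Here $\Delta_1=\Delta_2/\sqrt2$ and $2D=(2+\sqrt2)\Delta_2$. Hence $e^{\beta\Delta_1}>2.5$ and $e^{-2\beta D}<0.012$, so that $A/C>2.4$. Since $C/(u+C)>1-Y$, we obtain $X>1+1.4\times0.73>2$. Therefore $Y<0.135$.

Equation (4) with $w=\bar p$ and $\rho=1+p$ reads

$$
\frac{z+1}{u+1}=s\left[\frac1{u+A}+\frac{2\omega}{u+C}\right],
$$

which implies $Y>1/[(2\omega+1)u]$. Multiplying this by $Y>u/(u+C)$ gives a lower bound on $Y^2$, and hence

$$
e^{2L}>\frac{(1-Y)^3A^2}{(2\omega+1)C^3}>\frac{2\times0.865^3}{16.38\times1.012^3}\,e^{-2\beta j^*}>0.076\,e^{-2\beta j^*}.
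$$

This contradicts the assumption, because $\kappa^{-2}<0.072$. ∎

*Proof of (iii).* Fix $w=p$ and $\rho$. Differentiating the density equation shows that $k=-d\alpha/d\beta$ is an average of $-\varepsilon$ over the levels, with their weights multiplied by $f(1-f)$. For $\alpha\le0$ each negative level then has at least the weight of its positive partner, so $0\le k\le a$. Using $du/d\beta=ks$, we find

$$
\frac{dL}{d\beta}+2D-a=\frac{ks+b\sinh\beta b}{u+B}+\frac{2(Du-ks+De^{-\beta D})}{u+C}-\frac{au-ks+ae^{-\beta a}}{u+A}.
$$

The first and last numerators are nonnegative, so replacing their denominators by $u+C$ can only lower the sum. The terms containing $k$ then cancel, which leaves

$$
\frac{dL}{d\beta}+2D-a\ \ge\ \frac{(2D-a)u+2De^{-\beta D}-ae^{-\beta a}}{u+C}>0 .
$$

Hence $\beta j+L_p$ increases strictly with $\beta$, starting from zero. By Lemma 2 it tends either to infinity or to a limit of at least $\ln4>\ln\kappa$. It therefore crosses $\ln\kappa$ exactly once. AF order is excluded by $j\ge\Delta_2$. ∎

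For the case treated in Ref. [5], the honeycomb lattice at $t=J$, the criterion is fully explicit:

$$
\text{F:}\qquad -\frac{2-\sqrt2}{4}<\frac{J'}{J}<0\qquad\text{or}\qquad\frac{3\sqrt2-4}{4}<\frac{J'}{J}<\sqrt2-1,
$$

$$
\text{AF:}\qquad -\frac{2-\sqrt2}{2}<\frac{J'}{J}<\frac{3\sqrt2-4}{4}.
$$

The rise of the F reentrance and the fall of the AF reentrance seen there for $J'>0$ thus happen at the same coupling, $J'/J\approx0.0607$. The densities $0.115$, $0.885$, $1.115$, $1.885$ and $0.648$ quoted there are $\bar p$, $p$, $2-p$, $1+p$ and $p(1-1/\kappa)$.

The theorem also shows that the sign of $J'$ is not decisive. One has $j^*>0$ exactly when $3/4<t/J<4/3$. Outside $[3/4,4/3]$ the two F windows merge into the single interval $-\Delta_1/2<j<\Delta_2$, which contains both signs of $J'$. A sufficiently strong ferromagnetic $J'$ destroys the F reentrance for every $t$.

We turn next to longer sequences. A sequence is said to *occur* if its phases are met in the stated order on heating. Further transitions in between are not excluded.

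**Theorem 2.** *Each of the following sequences occurs on a nonempty open set of parameters $(t,J',\rho)$.*

*(a) AF–P–AF–P occurs on the honeycomb and square lattices. Any value of $t$ is allowed.*

*(b) P–F–P–F–P occurs on the triangular and kagome lattices. The hopping may be any $t\ne J$ sufficiently close to $J$.*

*(c) P–AF–P–AF–P occurs on the honeycomb lattice if the bias $-V(\hat n_{k1}-\hat n_{k2})$ is added to Eq. (1). This holds for any $t$ and all sufficiently small $V>0$.*

*(d) For any $t\ne J$, the sequence AF–P–F–P–AF–P–F–P occurs on every bipartite lattice whose $K_c$ and $p-\frac12$ are sufficiently small. Examples are the hypercubic lattices of large dimension, and the planar lattices obtained by replacing each honeycomb edge by a large number $m$ of parallel two-edge paths.*

The bias in (c) is the term by which an electric field enters the square-lattice model of Ref. [3]. Each construction below imposes finitely many strict inequalities, which proves the openness.

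*Proof of (a).* Lemma 2 gives

$$
j_{AF}(T,\bar p)=-\tfrac12\Delta_1+\tfrac12T\ln(2/\Lambda)+o(T),
$$

and the slope is positive. Choose $T_1<T_2$ and $j<0$ with $j_{AF}(T_1,\bar p)<j<j_{AF}(T_2,\bar p)$. These inequalities survive a slight decrease of $\rho$, after which $j_{AF}(0,\rho)=0>j$. The system is then AF at low temperature, not AF at $T_1$, AF at $T_2$, and P at high temperature. ∎

For $t\neq J$, Eq. (11) gives the same sequence with $\rho$ slightly above $1+p$ and $j$ slightly above $j^*$.

*Proof of (b).* Define

$$
h_\lambda(\tau)=\frac\tau2\ln\frac{\lambda}{\cosh(1/\tau)},\qquad \tfrac12<\lambda<1 .
$$

As $\tau\to0$ we have $h_\lambda=-\frac12+\frac\tau2\ln2\lambda+o(\tau)$, which has positive slope. As $\tau\to\infty$ we have $h_\lambda\to-\infty$. Hence there are $\tau_1<\tau_2<\tau_3$ with

$$
\max\{h_\lambda(\tau_1),h_\lambda(\tau_3)\}<h_\lambda(\tau_2). \tag{12}
$$

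Both lattices have $\frac12<\Lambda<1$, so we may take $\lambda=\Lambda$. Put $T_i=b\tau_i$ and let $t\to J$. The uniform fourth row of Lemma 2 gives

$$
j_F(T_i,2-p)=\tfrac32D-a+b\,[h_\Lambda(\tau_i)+o(1)].
$$

For small $b>0$ we can therefore choose $j$ above $j_F(T_1,2-p)$ and $j_F(T_3,2-p)$, but below $j_F(T_2,2-p)$. This $j$ is close to $j^*$, so $j<\Delta_2$.

Now raise $\rho$ slightly above $2-p$. The three inequalities persist, while $j_F(0,\rho)$ jumps to $\Delta_2>j$. The system is P at low temperature, F at $T_1$, P at $T_2$, F at $T_3$, and P at high temperature. ∎

*Proof of (c).* With the bias, $a$ and $b$ become $|J\pm\sqrt{t^2+V^2}|$. The antiparallel levels become $\pm(D+\gamma)$ and $\pm(D-\gamma)$, where we redefine $D$ by

$$
D\pm\gamma=\sqrt{(J\pm V)^2+t^2}.
$$

Thus $0<\gamma\le V$, and we keep the notation $\Delta_1=a-D$. Lemma 1 is unchanged, and $L=O(\beta)$ still holds at high temperature.

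In the hole-electron balance at $\rho=w$, the electron side acquires the factor $\cosh\beta\gamma$. The relevant gaps stay bounded away from zero as $V\to0$. At $T_i=\gamma\tau_i$ we therefore obtain

$$
j_{AF}(T_i,\bar p)=-\tfrac12\Delta_1-\gamma\,[h_{\Lambda/2}(\tau_i)+o(1)].
$$

On the honeycomb lattice $\frac12<\Lambda/2<1$, so Eq. (12) applies with $\lambda=\Lambda/2$. For small $V$ there is a $j$ close to $-\Delta_1/2$ for which the system is AF at $T_1$ and $T_3$, but not at $T_2$.

Raise $\rho$ slightly above $\bar p$. For $w=\bar p$ the level $-(D+\gamma)$ is then partly filled, and for $w=p$ the level $-a$ is. As in Lemma 2,

$$
j_{AF}(0,\rho)=-\Delta_1+\gamma<j<0=j_F(0,\rho),
$$

so the low-temperature phase is P. ∎

*Proof of (d).* Put $j_0(T,\rho)=-TL_{1/2}$ and take first $\rho=3/2$. At low temperature, Lemma 2 gives

$$
j_0=j^*+\tfrac12T\ln2+o(T).
$$

At high temperature all occupations tend to $3/8$, so $\xi\to2\cdot\frac38\cdot\frac58=\frac{15}{32}$. Expanding Eq. (5) with $a^2+b^2=2D^2$ gives

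$$
L=\beta^4J^2t^2\,\xi\left(\tfrac13-\xi\right)+o(\beta^4).
$$

Hence $j_0$ tends to zero from above as $T\to\infty$.

It follows that there are $T_2<T_3<T_4$ and $0<j<\Delta_2$ with

$$
j_0(T_2)<j,\qquad j_0(T_3)>j,\qquad j_0(T_4)<j .
$$

If $j^*<0$, the first two inequalities come from the change of sign of $j_0$. If $j^*\ge0$, they come from its positive initial slope. The third holds for large $T_4$.

Raise $\rho$ slightly above $3/2$. The three inequalities persist, and now $j_0(0,\rho)=\Delta_2>j$. So there is also $T_1<T_2$ with $j_0(T_1)>j$. As $K_c\to0$ and $p\to\frac12$, both $j_F(T_i)$ and $j_{AF}(T_i)$ tend to $j_0(T_i)$. The phases at $T_1,\dots,T_4$ are then AF, F, AF, F. Each change between them requires two transitions, and the final return to P requires a seventh.

It remains to check the examples. On the planar lattices, summing over the spins in the middle of the paths gives a honeycomb Ising model whose coupling $K_h$ obeys $e^{2K_h}=\cosh^m2K$. The same summation gives $2w(K)-1=w_h(K_h)\tanh2K$, where $w_h$ is the honeycomb bond probability. Thus $\cosh^m2K_c=2+\sqrt3$ and $0\le2p-1\le\tanh2K_c$. Both $K_c$ and $p-\frac12$ tend to zero as $m\to\infty$.

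On $\mathbb Z^d$ with $d\ge3$, let $g(\mathbf k)=d^{-1}\sum_i\cos k_i$, and let $\int$ denote the average over the Brillouin zone. We use four published facts:

- For $K<K_c$, the Fourier transform of the two-point function obeys $0\le\hat G\le1/[2dK(1-g)]$ [8].
- The critical coupling satisfies $K_c>1/(2d)$ [9].
- The integral $I_d=\int(1-g)^{-1}$ tends to 1 as $d\to\infty$ [10].
- The free energy is differentiable in $K$, so $w(K)$ is continuous [11].

The sum rule $\int\hat G=1$ gives $K_c\le I_d/(2d)$. For $1/(2d)\le K<K_c$ we also have

$$
2w(K)=\int\hat G\,(1+g)\le\int\frac{1+g}{1-g}=2I_d-1 .
$$

Hence $K_c\to0$ and $p\to\frac12$ as $d\to\infty$. ∎

To summarize, the existence of double reentrance on the honeycomb and square lattices is governed by the position of $2J'$ relative to a few ground-state energy differences and their midpoints. Lattice geometry enters the low-temperature mechanism for longer sequences through the single number $\Lambda$. Its value admits four transitions on the triangular and kagome lattices, and on the honeycomb lattice after an arbitrarily weak bias. Three points remain open. The counts in Theorem 2 are lower bounds, and we have neither determined the maximal number of transitions on a given lattice nor estimated the size of the parameter regions. The threshold $j^\sharp$ is given in closed form only for the honeycomb lattice at $t=J$. Finally, Theorem 1(i) leaves the single value $j=\Delta_2$ undecided for $t\ne J$.
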